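\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amstext,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{question*}{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{parn}{}[subsection]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A Torelli theorem for complements of ample hyperplane sub-bundles}
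\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hyperplane sub-bundles, affine-linear bundles, Danilov-Gizatullin Theorem, Steiner bundles, rigid affine varieties}
\subjclass[2020]{14R05, 14R20, 14R25, 14J60}

\begin{abstract}
We prove that the Danilov-Gizatullin Isomorphism Theorem characterizes the projective line. Over every smooth complex projective variety of dimension $n\geq2$, in particular over $\PP^{n}$, we construct ample hyperplane sub-bundles $H$ of $\PP^{n}$-bundles $\PP(E)$ such that every isomorphism between their complements extends to the pairs $(\PP(E),H)$. These complements have arbitrarily many moduli, even when $H$ and its normal bundle are fixed. They admit no action of the additive group, and they all become isomorphic after multiplication by an affine space. The proof specializes additive group actions to a Schwarzenberger bundle, where a logarithmic volume form obstructs them.
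\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Danilov and Gizatullin \cite[Theorem 5.8.1]{DG} (see also \cite{DF,FKZ}), the affine surface obtained by removing an ample section from a $\PP^{1}$-bundle over $\PP^{1}$ remembers only the self-intersection of that section. Dubouloz \cite{Dub11} proved that the same holds for ample hyperplane sub-bundles of projective bundles of any rank over $\PP^{1}$. The higher dimensional results of this kind that we know of, including the recent one in \cite{vDdB} on other divisors, all keep $\PP^{1}$ as the base.

The problem makes sense over any smooth complex projective variety $X$ of dimension $n$. The complement $V$ of a hyperplane sub-bundle $H\subset\PP(E)$ is a torsor under a vector bundle $G\rightarrow X$, to which it is homeomorphic, and $G$ determines both $H$ and its normal bundle. If $H$ is ample then $V$ is affine, so it is a Jouanolou device for $X$ \cite{Jou}. Since $H^{2n}(V,\ZZ)\neq0$, the rank of $G$ is then at least $n$. The exact counterpart of the setting of Danilov and Gizatullin is the one where this rank equals $n$. In \cite{Dub11} it is asked, for $X=\PP^{1}$, whether the topological type of $G$ determines $V$. Over a general base, we may ask for less:

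\begin{question*}
Let $H$ be an ample hyperplane sub-bundle of a $\PP^{n}$-bundle $\PP(E)\rightarrow X$. Is the abstract variety $\PP(E)\setminus H$ determined by the algebraic vector bundle $G$?
\end{question*}

A negative answer is to be expected when $X$ contains no rational curve, because the projection $V\rightarrow X$ is then intrinsic. The essential case is $X=\PP^{n}$. Here $V$ is covered by copies of $\Af^{2n}$, so it contains affine lines in all directions, and arguments based on the logarithmic Kodaira dimension of $V$ give nothing. Moreover, all affine $G$-torsors become isomorphic after multiplication by an affine space, so no stable invariant separates them. Nevertheless, $V$ can remember the whole pair $(\PP(E),H)$:

\begin{thm*}
Let $X$ be a smooth complex projective variety of dimension $n\geq2$ and let $M\geq1$. There exist a vector bundle $G$ of rank $n$ on $X$ and a family of extensions $0\rightarrow G\rightarrow E_{t}\rightarrow\OO_{X}\rightarrow0$, parametrized by a variety $T$ of dimension $M$, such that $H=\PP(G)$ is ample in every $\PP(E_{t})$ and the affine varieties $V_{t}=\PP(E_{t})\setminus H$ have the following properties:

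1) Every isomorphism $V_{t}\rightarrow V_{t'}$ extends to an isomorphism of pairs $(\PP(E_{t}),H)\rightarrow(\PP(E_{t'}),H)$.

2) Each isomorphy type occurs for only finitely many $t\in T$.

3) No $V_{t}$ admits a non trivial action of the additive group $\Ga$.

4) The cylinders $V_{t}\times\Af^{1}$ and $V_{t'}\times\Af^{1}$ are isomorphic only if $V_{t}\simeq V_{t'}$, whereas the varieties $V_{t}\times\Af^{N}$ with $N=(n+1)(5n-1)$ are all isomorphic.
\end{thm*}

For $X=\PP^{2}$, assertion 1) remains true when $V_{t'}$ is replaced by the complement of an arbitrary hyperplane sub-bundle over $\PP^{2}$ (Proposition \ref{prop:plane}). Since $V_{t}\times\Af^{1}$ is a torsor under $G\oplus\OO_{X}$, assertion 4) shows that affine torsors of rank $n+1$ also have arbitrarily many moduli, unlike those of rank $2$ over $\PP^{1}$ classified in \cite{Dub11}. We make no claim about ranks larger than $n+1$. Curves of positive genus are easy to handle, and the Question is thus answered for every base:

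\begin{cor*}
Let $X$ be a smooth complex projective variety of dimension $n\geq1$. The complements of ample hyperplane sub-bundles of $\PP^{n}$-bundles over $X$ are determined by their associated vector bundles if and only if $X\simeq\PP^{1}$.
\end{cor*}

The closest earlier examples are Dubouloz's complements of cuspidal hyperplane sections of cubic surfaces \cite{Dub13,Dub15}. These have moduli, no $\Ga$-action, and isomorphic $\Af^{2}$-cylinders. They are $\Af^{1}$-bundles over a non separated algebraic space, and they are told apart by means of the birational geometry of cubic surfaces.

Our proof works instead on the $\Gm$-bundle $W\rightarrow V$ defined by a polarization of $X$. Every structure of affine-linear bundle on $V$ produces many $\Ga$-actions on $W$. We take for $G$ a twisted pull-back of a very general Steiner bundle, and we show that the degree along the fibers of a homogeneous invariant of any $\Ga$-action on $W$ is at most half of its weight. This forces isomorphisms to preserve the fibers and to be affine on them. To prove the bound, we specialize the Steiner bundle to a Schwarzenberger bundle. There, the leading forms which violate the bound are all divisible by a single Hankel determinant, which is the denominator of a logarithmic volume form.

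The passage to leading forms of invariants is the method of Makar-Limanov \cite{ML} and Derksen \cite{Der}. The idea of exploiting a common factor of these forms comes from their work on the Russell cubic, and a similar idea is used in \cite{OAI}. Specializing to a variety which carries a suitable differential form goes back to Koll\'ar \cite{Kol95}. The form used here derives from the symplectic form of Atiyah and Hitchin \cite{AH} on spaces of rational functions.

The first section collects the facts we need on torsors, logarithmic forms and derivations. The second one contains the construction and the bound on invariants. The Theorem and its Corollary are deduced in the third section.

\section{Preliminaries on affine-linear bundles and derivations}

Varieties are irreducible and, unless stated otherwise, defined over $\CC$. Vector bundles are identified with their sheaves of sections, and $\PP(E)$ denotes the bundle of lines in $E$.

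\subsection{Affine-linear bundles and their completions}

\begin{parn}\label{par:degree}
An extension $0\rightarrow G\rightarrow E\rightarrow\OO_{X}\rightarrow0$ of vector bundles on a smooth projective variety $X$ determines the $G$-torsor $\nu:V\rightarrow X$ of liftings of the section $1$. It is the complement in $\PP(E)$ of the divisor $H=\PP(G)$, and $\OO(H)=\OO_{\PP(E)}(1)$. Every affine-linear bundle over $X$ arises in this way. The map $\nu^{*}$ is bijective on Picard groups and on integral cohomology, and $K_{V}=\nu^{*}(K_{X}\otimes\det G^{\vee})$. We refer to \cite[\S1]{Dub11} for details.

Let $L$ be a line bundle on $X$. A nonzero section $f\in H^{0}(V,\nu^{*}L)$ restricts to a polynomial on the generic fiber of $\nu$. We call the degree $m$ of this polynomial the \emph{degree} of $f$. Its top degree part is a nonzero section of $\Sym^{m}G^{\vee}\otimes L$, the \emph{leading form} of $f$. The functions of degree at most $1$ form the subsheaf $E^{\vee}$ of $\nu_{*}\OO_{V}$. So an isomorphism between affine-linear bundles which covers an automorphism of $X$ and is affine on the fibers extends to the pairs $(\PP(E),H)$. We call such an isomorphism \emph{affine-linear}.
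\end{parn}

\begin{parn}
We put $B_{L}=\Spec_{X}(\bigoplus_{w\in\ZZ}L^{w})$. This is a $\Gm$-bundle over $X$, and it is quasi-affine if $L$ or $L^{-1}$ is ample. We view the sections of $\nu^{*}L^{w}$ as regular functions on $V\times_{X}B_{L}$.
\end{parn}

\begin{lem}\label{lem:translation}
Suppose that $G$ has rank at least $2$ and that $L$ or $L^{-1}$ is ample. Then every $f\in H^{0}(V,\nu^{*}L^{w})$ of degree at most $1$ is invariant under some non trivial $\Ga$-action on $V\times_{X}B_{L}$.
\end{lem}
\begin{proof}
The linear part of $f$ is a homomorphism from the pull-back of $G$ on $B_{L}$ to $\OO_{B_{L}}$. Its kernel is a nonzero coherent sheaf on a quasi-affine variety, so it has a nonzero global section. The translations by the multiples of this section give the required action.
\end{proof}

\subsection{Logarithmic forms}

\begin{parn}\label{par:log}
Let $K$ be a finitely generated extension of $\CC$. A nonzero differential form $\theta$ of top degree on $K$ is called \emph{logarithmic} if ${\rm ord}_{v}(\theta)\geq-1$ for every divisorial valuation $v$ of $K$. We use the following standard facts, see \cite{Kol97}.

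a) If $K'/K$ is finite and $v'$ extends $v$ with ramification index $r$, then $1+{\rm ord}_{v'}(\theta)=r(1+{\rm ord}_{v}(\theta))$.

b) Let $S$ be an effective divisor on a smooth variety $Z$ and let $\theta$ generate $K_{Z}(S)$. Then $(Z,S)$ is log canonical if and only if ${\rm ord}_{v}(\theta)\geq-1$ for all divisorial $v$ having a center on $Z$. In particular, $S$ is then reduced.

c) If $(Z,S)$ is log canonical and $Z$ is smooth and projective, every nonzero section of $K_{Z}(S)$ is logarithmic.

d) Log canonicity is preserved by smooth pull-back, by restriction to a general fiber of a morphism, and by product with $(\PP^{1},0+\infty)$.
\end{parn}

\subsection{Derivations of function fields}

\begin{parn}\label{par:slice}
Let $D$ be a nonzero $\CC$-derivation of $K$. It acts on differential forms by Lie derivative. A function or a form is called \emph{$D$-nilpotent} if it is annihilated by a power of $D$. Suppose that the subalgebra of $D$-nilpotent functions has fraction field $K$. Choose $r$ in it with $Dr\neq0$ and $D^{2}r=0$, and put $s=r/Dr$ and $K_{0}=\ker D$. Then
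\[
K=K_{0}(s),\qquad D=\partial/\partial s,
\]
and the $D$-nilpotent functions are the elements of $K_{0}[s]$ \cite[Chapter 1]{Fre}. Fix a nonzero form $\omega_{0}$ of top degree on $K_{0}$. The Lie derivative of $\rho\,\omega_{0}\wedge ds$ is $(\partial\rho/\partial s)\,\omega_{0}\wedge ds$, so this form is $D$-nilpotent exactly when $\rho\in K_{0}[s]$. For such a $\rho\neq0$, it has a pole of order at least $2$ along $s=\infty$, and therefore it is not logarithmic.
\end{parn}

\section{Torsors under Steiner bundles}

From now on $X$ is a smooth projective variety of dimension $n\geq2$. We fix a very ample line bundle $\OO_{X}(1)$, of class $h$, such that \emph{every line bundle numerically equivalent to $\OO_{X}(1)$ is globally generated}. On $\PP^{n}$ we take the hyperplane bundle. In general $K_{X}\otimes A^{n+2}$ with $A$ very ample will do, by Kodaira vanishing and Castelnuovo-Mumford regularity \cite[\S1.8]{Laz}. We write $B=B_{\OO_{X}(1)}$, we put $k=4n-1$, and we let $d\geq2n+1$ be an integer.

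\subsection{Construction of the ample sub-bundles}

\begin{parn}\label{par:construction}
Let $U=\CC^{n+1}$ and $Y=\CC^{k+n}$. Let $\mathcal{A}$ be the open set of linear maps $\alpha:Y\rightarrow\Hom(U,\CC^{k})$ for which $y\mapsto\alpha(y)u$ is surjective for every nonzero $u\in U$. It is not empty, see \ref{par:hankel}. Each $\alpha\in\mathcal{A}$ defines a vector bundle $F_{\alpha}$ of rank $n$ on $\PP(U)=\PP^{n}$ by the exact sequence
\[
0\rightarrow F_{\alpha}\rightarrow Y\otimes\OO_{\PP^{n}}\rightarrow\OO_{\PP^{n}}(1)^{\oplus k}\rightarrow0.
\]
Its dual is a Steiner bundle in the sense of \cite{DK}. Let $\varphi=(\varphi_{0},\ldots,\varphi_{n})$ be sections of $\OO_{X}(d)$ without common zero. They define a finite surjective morphism $\varphi:X\rightarrow\PP^{n}$. The bundle $G=\varphi^{*}F_{\alpha}\otimes\OO_{X}(2)$ fits in an exact sequence
\begin{equation}\label{eq:G}
0\rightarrow G\rightarrow Y\otimes\OO_{X}(2)\rightarrow\OO_{X}(d+2)^{\oplus k}\rightarrow0,
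\end{equation}
so $\det G^{\vee}=\OO_{X}(kd-2n)$. For $e\in\mathcal{E}=H^{0}(X,\OO_{X}(d+2))^{\oplus k}$, we put
\[
E_{e}=\{(y,\sigma)\in(Y\otimes\OO_{X}(2))\oplus\OO_{X}\;:\;\alpha(y)\varphi=\sigma e\}.
\]
This is an extension of $\OO_{X}$ by $G$. The corresponding torsor $\nu:V_{\alpha,e}\rightarrow X$ is defined in the total space of $Y\otimes\OO_{X}(2)$ by the equations $\alpha(y)\varphi=e$. The coordinates $y_{0},\ldots,y_{k+n-1}$ of $Y$ are sections of $\nu^{*}\OO_{X}(2)$ of degree at most $1$.
\end{parn}

\begin{lem}\label{lem:ample}
For general $\alpha\in\mathcal{A}$, the divisor $H=\PP(G)$ is ample in $\PP(E_{e})$ for all $e$ in a dense open subset $\mathcal{E}^{\circ}$ of $\mathcal{E}$.
\end{lem}
\begin{proof}
Ampleness being an open condition, it is enough to find one such $e$. Let $Z=\CC^{n+1}$. The matrices of rank at most $n-1$ form a cone of codimension $2(k-n+1)=6n$ in $\Hom(U,\CC^{k})$, and $\dim(Y\oplus Z)=6n$. So a general $\alpha$ extends to a linear map $\beta=(\alpha,\gamma):Y\oplus Z\rightarrow\Hom(U,\CC^{k})$ such that $\beta(w)$ has rank at least $n$ for every $w\neq0$. Define $F_{\beta}\subset(Y\oplus Z)\otimes\OO_{\PP^{n}}$ in the same way as $F_{\alpha}$. Let $h_{U}$ and $\xi$ be the two hyperplane classes on
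\[
\PP(F_{\beta})=\{([u],[w])\in\PP(U)\times\PP(Y\oplus Z):\beta(w)u=0\}.
\]
The second projection is injective, so $\xi$ is ample. On $\PP(F_{\beta})$, the vector of signed maximal minors of any $n$ rows of $\beta(w)$ is a multiple of $u$. The proportionality factors are sections of $n\xi-h_{U}$ without common zero. Since $d>2n$, the class
\[
\xi-\tfrac{2}{d}h_{U}=\tfrac{2}{d}(n\xi-h_{U})+(1-\tfrac{2n}{d})\xi
\]
is ample. Its pull-back $\xi-2h$ under the finite morphism $\PP(\varphi^{*}F_{\beta})\rightarrow\PP(F_{\beta})$ is ample too. This says that the line bundle $\OO(1)$ of $\PP(\varphi^{*}F_{\beta}\otimes\OO_{X}(2))$ is ample.

Choose a nowhere vanishing section $z$ of $Z\otimes\OO_{X}(2)$ and put $e=-\gamma(z)\varphi$. Then $(y,\sigma)\mapsto(y,\sigma z)$ embeds $E_{e}$ as a sub-bundle of $\varphi^{*}F_{\beta}\otimes\OO_{X}(2)$. Hence $\OO_{\PP(E_{e})}(1)$ is ample.
\end{proof}

\subsection{The Schwarzenberger bundle and its Hankel divisor}

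\begin{parn}\label{par:hankel}
Let $P_{j}$ be the space of binary forms of degree $j$, written as polynomials of degree at most $j$ in a variable $t$. Identify $U$ with $P_{n}$ and $Y$ with the dual of $P_{k+n-1}$, so that $y_{l}=y(t^{l})$. Let $\alpha_{0}(y)$ be the Hankel matrix $(y_{i+l})_{0\leq i<k,\,0\leq l\leq n}$. The map $y\mapsto\alpha_{0}(y)u$ is dual to the multiplication $u:P_{k-1}\rightarrow P_{k+n-1}$, so $\alpha_{0}\in\mathcal{A}$. The fiber of $F_{\alpha_{0}}$ at $[u]$ consists of the linear forms $y$ which vanish on $uP_{k-1}$. The dual of $F_{\alpha_{0}}$ is a Schwarzenberger bundle \cite{Sch}.

For $y$ in this fiber, let $q(u,y)$ be the determinant of the pairing of $n$-dimensional spaces
\[
P_{n-1}\times(P_{k}/uP_{k-n})\rightarrow\CC,\qquad(f,g)\mapsto y(fg).
\]
The bundle with fibers $P_{k}/uP_{k-n}$ has determinant $\OO_{\PP^{n}}(k-n+1)$. So $q$ is a section of the line bundle $\OO_{\PP(F_{\alpha_{0}})}(n)\otimes\OO_{\PP^{n}}(-(k-n+1))$. We put
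\[
H_{0}=\PP(\varphi^{*}F_{\alpha_{0}})\subset X\times\PP(Y),
\]
and we denote by $\OO(w,m)$ the line bundle $\OO_{X}(w)\boxtimes\OO_{\PP(Y)}(m)$ as well as its restriction to $H_{0}$. The pull-back of $q$ to $H_{0}$, still denoted by $q$, is a section of $\OO(-(k-n+1)d,n)$. Let $S$ be its divisor.
\end{parn}

\begin{lem}\label{lem:hankel}
For general $\varphi$, the following holds:

1) The pair $(H_{0},S)$ is log canonical.

2) Every section of $\OO(w,m)$ on $H_{0}$ with $w<0$ is divisible by $q$.
\end{lem}
\begin{proof}
1) We first treat the pair $(\PP(F_{\alpha_{0}}),{\rm div}(q))$. The construction is ${\rm GL}_{2}$-equivariant, so it is enough to work in the total space of $F_{\alpha_{0}}$ over the chart of monic polynomials $u=t^{n}+u_{n-1}t^{n-1}+\cdots+u_{0}$. This is an affine space $\Af^{2n}$ with coordinates $u_{0},\ldots,u_{n-1},y_{0},\ldots,y_{n-1}$, on which $q=\det(y_{i+l})_{0\leq i,l<n}$. Consider the generically finite dominant morphism from another copy of $\Af^{2n}$ given by
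\[
u=\prod_{i=1}^{n}(t-p_{i}),\qquad y_{l}=\sum_{i=1}^{n}c_{i}p_{i}^{l}.
\]
If $\Delta$ is the Vandermonde determinant of the $p_{i}$, then $q=\Delta^{2}c_{1}\cdots c_{n}$ and the Jacobian of this morphism is $\pm\Delta^{2}$. Therefore
\[
\frac{du_{0}\wedge\cdots\wedge du_{n-1}\wedge dy_{0}\wedge\cdots\wedge dy_{n-1}}{q}=\pm\,dp_{1}\wedge\cdots\wedge dp_{n}\wedge\frac{dc_{1}}{c_{1}}\wedge\cdots\wedge\frac{dc_{n}}{c_{n}}.
\]
Let $v$ be a divisorial valuation with center on our chart, and let $v'$ extend it to $\CC(p,c)$. The $p_{i}$ are integral over $\CC[u_{0},\ldots,u_{n-1}]$, so $v'$ has a center on $\Af^{n}\times(\PP^{1})^{n}$. On that variety the right hand side has simple poles along a normal crossing divisor. So its order at $v'$ is at least $-1$, and the pair is log canonical by \ref{par:log} a) and b).

Let $\Phi$ be the variety of all $\varphi$ without common zero. The evaluation morphism $\Phi\times X\rightarrow\PP^{n}$ is smooth. By \ref{par:log} d), the pull-back of our pair over $\Phi\times X$ is log canonical, and so is its general fiber over $\Phi$.

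2) If $q(u,y)=0$, there is a nonzero $f\in P_{n-1}$ with $y(fP_{k})=0$. Then the kernel of $\alpha_{0}(y)$ contains $fP_{1}$, so it has dimension at least $2$. Thus for every point $(x,[y])$ of $S$, there is a line $\ell\subset\PP^{n}$ through $\varphi(x)$ such that $\varphi^{-1}(\ell)\times\{[y]\}\subset H_{0}$. In particular, $(x,[y])$ lies on a complete curve in $H_{0}$ which is contracted in $\PP(Y)$. For $w<0$, the bundle $\OO(w,m)$ has negative degree on this curve. So its sections vanish at every point of $S$. They are divisible by $q$ because $S$ is reduced, by 1).
\end{proof}

\subsection{Invariants of additive group actions}

\begin{parn}\label{par:W}
We fix $\varphi$ as in Lemma \ref{lem:hankel}. Since $K_{X}(n+1)$ is globally generated and $(n-1)d\geq n+1$, we can also fix a nonzero section $\eta_{X}$ of $K_{X}((n-1)d)$. For $\alpha\in\mathcal{A}$ and $e\in\mathcal{E}$, we put
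\[
W_{\alpha,e}=V_{\alpha,e}\times_{X}B=\{(b,y)\in B\times Y:\alpha(y)\varphi(b)=e(b)\}.
\]
Dividing $dy_{0}\wedge\cdots\wedge dy_{k+n-1}$ by the differentials of these $k$ equations gives a relative volume form $\omega$ on $W_{\alpha,e}\rightarrow B$. The product of $\eta_{X}$, of the invariant volume form on the fibers of $B\rightarrow X$, and of $\omega$ is a nonzero regular form $\eta$ of top degree on $W_{\alpha,e}$.

A derivation $D$ of the function field of $W_{\alpha,e}$ is called \emph{admissible} if it is nonzero and if the regular functions on $B$, the coordinates $y_{l}$ and the form $\eta$ are all $D$-nilpotent. The generator of a non trivial $\Ga$-action on $W_{\alpha,e}$ is admissible, because regular functions and regular forms constitute rational representations of $\Ga$. The advantage of this weaker notion is that it survives specialization. It makes sense over any field of definition, and it is preserved by extension of that field.

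When $e=0$, the torus $\Gm^{2}$ acts on $W_{\alpha,0}$ by scaling $b$ and $y$ independently. We say that an eigenfunction or an eigenform has \emph{type} $(w,m)$ if it has weight $w$ in $b$ and $m$ in $y$. Regular functions of type $(w,m)$ are the same as sections of $\Sym^{m}(\varphi^{*}F_{\alpha}^{\vee})\otimes\OO_{X}(w)$. In particular, if $f\in H^{0}(V_{\alpha,e},\nu^{*}\OO_{X}(w))$ has degree $m$, its leading form is a function of type $(w-2m,m)$ on $W_{\alpha,0}$.
\end{parn}

\begin{lem}\label{lem:obstruction}
No admissible derivation of $\CC(W_{\alpha_{0},0})$ annihilates a nonzero regular function of type $(w,m)$ with $w<0$.
\end{lem}
\begin{proof}
The form $\omega$ has type $(-kd,n)$, so $\eta$ has type $(-(k-n+1)d,n)$. This is also the type of $q$, hence $\theta=\eta/q$ is $\Gm^{2}$-invariant. The complement of $\{y=0\}$ in $W_{\alpha_{0},0}$ is a $\Gm^{2}$-bundle over $H_{0}$. In its local trivializations, we thus have
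\[
\theta=\theta_{0}\wedge\frac{dt_{1}}{t_{1}}\wedge\frac{dt_{2}}{t_{2}}
\]
for a global section $\theta_{0}$ of $K_{H_{0}}(S)$. By Lemma \ref{lem:hankel} 1) and by \ref{par:log} c) and d), applied to $H_{0}\times\PP^{1}\times\PP^{1}$, the form $\theta$ is logarithmic.

Suppose that an admissible $D$ annihilates a nonzero regular $f$ of type $(w,m)$ with $w<0$. With the notation of \ref{par:slice}, we have $f\in K_{0}^{*}$ and $\OO(B)[y]\subset K_{0}[s]$, and $\eta=\rho\,\omega_{0}\wedge ds$ with $\rho\in K_{0}[s]$. Write $f=q^{j}f_{1}$, where $f_{1}$ is regular and not divisible by $q$. By Lemma \ref{lem:hankel} 2), $j\geq1$ and $f_{1}$ has type $(w_{1},m_{1})$ with $w_{1}\geq0$. Of course $m_{1}\geq0$ as well.

We claim that $f_{1}\in K_{0}[s]$. Let $g$ be a nonzero section of $\OO(1,1)$ on $H_{0}$. For each $i\geq1$, the product $gf_{1}^{i}$ is a section of the restriction to $H_{0}$ of an ample line bundle on $X\times\PP(Y)$. By Serre vanishing, some power of it extends to $X\times\PP(Y)$, hence lies in $\OO(B)[y]$. As $K_{0}[s]$ is integrally closed, $gf_{1}^{i}\in K_{0}[s]$ for all $i$. So the rational function $f_{1}$ of $s$ has no finite pole, which proves the claim.

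It follows that $q^{-j}=f_{1}/f$ belongs to $K_{0}[s]$, and hence so does $1/q$. Then $\theta=(\rho/q)\,\omega_{0}\wedge ds$, where $\rho/q$ is a nonzero polynomial in $s$. By \ref{par:slice} such a form is not logarithmic, a contradiction.
\end{proof}

\begin{lem}\label{lem:specialization}
Let $\mathbf{k}\subset\CC$ be an algebraically closed subfield over which $X$, $\OO_{X}(1)$, $\varphi$ and $\eta_{X}$ are defined. Let $\oo\supset\mathbf{k}$ be a discrete valuation ring with uniformizer $\tau$, and let $(\alpha,e)$ be an $\oo$-point of $\mathcal{A}\times\mathcal{E}$ with reduction $(\bar{\alpha},\bar{e})$. Suppose that, over the fraction field of $\oo$, a nonzero regular function $f$ on $W_{\alpha,e}$ is annihilated by an admissible derivation. Then for some $i\in\ZZ$, the function $\tau^{i}f$ reduces to a nonzero regular function on $W_{\bar{\alpha},\bar{e}}$ which is annihilated by an admissible derivation.
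\end{lem}
\begin{proof}
The equations in \ref{par:W} define an affine-linear bundle $\mathcal{W}$ over $B\times\Spec(\oo)$. It is smooth over $\oo$ with integral fibers. Its local ring $R$ at the generic point of the special fiber is a discrete valuation ring with uniformizer $\tau$. Let $v$ be its valuation. Choose regular functions $b_{1},\ldots,b_{r}$ over $\mathbf{k}$ which embed $B$ as a locally closed subset of $\Af^{r}$. Then $R$ is a localization of the $\oo$-algebra generated by the $b_{j}$ and the $y_{l}$.

Multiplying the given derivation $D$ by a power of $\tau$, we may assume that the minimum of the numbers $v(Db_{j})$ and $v(Dy_{l})$ is $0$. Then $D$ preserves $R$ and $\tau R$, and it induces a nonzero derivation $\bar{D}$ of $R/\tau R$, the function field of $W_{\bar{\alpha},\bar{e}}$. The functions on $B$ defined over $\mathbf{k}$, the $y_{l}$ and the relative form $\eta$ are all regular on $\mathcal{W}$. So the relations expressing their $D$-nilpotency can be reduced modulo $\tau$, which shows that $\bar{D}$ is admissible. Finally, $\tau^{-v(f)}f$ is regular on the normal scheme $\mathcal{W}$, and its reduction is nonzero and annihilated by $\bar{D}$.
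\end{proof}

\begin{parn}
Fix a countable field $\mathbf{k}$ as in Lemma \ref{lem:specialization}. We say that $\alpha\in\mathcal{A}$ is \emph{very general} if its coefficients are algebraically independent over $\mathbf{k}$. The conclusion of Lemma \ref{lem:ample} holds for such $\alpha$, since the genericity condition used in its proof is defined over $\mathbb{Q}$. The next result is the key estimate.
\end{parn}

\begin{prop}\label{prop:bound}
Let $\alpha$ be very general and let $e\in\mathcal{E}$. If a nonzero section $f\in H^{0}(V_{\alpha,e},\nu^{*}\OO_{X}(w))$ of degree $m$ is invariant under a non trivial $\Ga$-action on $W_{\alpha,e}$, then $2m\leq w$.
\end{prop}
\begin{proof}
We specialize twice. First apply Lemma \ref{lem:specialization} over $\CC$, with $\oo=\CC[\tau]_{(\tau)}$ and the point $(\alpha,\tau e)$. The substitution $y\mapsto y/\tau$ identifies $W_{\alpha,\tau e}$ with $W_{\alpha,e}$ over $\CC(\tau)$, and it multiplies $\eta$ by a scalar. The function $\tau^{m}f(b,y/\tau)$ reduces to the leading form $\bar{f}$ of $f$. So $\bar{f}$ is a nonzero function of type $(w-2m,m)$ on $W_{\alpha,0}$ which is annihilated by an admissible derivation $D$.

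Both $D$ and $\bar{f}$ are defined over a finitely generated extension $\mathbf{k}'$ of $\mathbf{k}(\alpha)$. As $\alpha$ is very general, $\mathbf{k}(\alpha)$ is the function field of $\mathcal{A}$ over $\mathbf{k}$. The order of vanishing at $\alpha_{0}$ is a divisorial valuation of this field, and it extends to a divisorial valuation of $\mathbf{k}'$ over $\mathbf{k}$. Let $\oo$ be its valuation ring. Then $\alpha$ is an $\oo$-point of $\mathcal{A}$ with reduction $\alpha_{0}$. The residue field of $\oo$ is finitely generated over $\mathbf{k}$, so it embeds in $\CC$ over $\mathbf{k}$. Lemma \ref{lem:specialization} now gives a nonzero regular function of type $(w-2m,m)$ on $W_{\alpha_{0},0}$ which is annihilated by an admissible derivation. Hence $w-2m\geq0$ by Lemma \ref{lem:obstruction}.
\end{proof}

\begin{cor}\label{cor:rigid}
For $\alpha$ very general and $e\in\mathcal{E}^{\circ}$, the affine variety $V_{\alpha,e}$ admits no non trivial $\Ga$-action.
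\end{cor}
\begin{proof}
Such an action would lift to $W_{\alpha,e}$, since every line bundle on a normal $\Ga$-variety is linearizable \cite[\S2]{KKLV}. As $V_{\alpha,e}$ is affine of dimension at least $2$, there would be a non constant invariant function. Its degree is at least $1$ because $X$ is projective. This contradicts Proposition \ref{prop:bound} with $w=0$.
\end{proof}

\section{Isomorphy types of the complements}

We keep the notation of the previous section. In particular $\varphi$ is general, and $\alpha$ is very general.

\subsection{The Torelli Theorem}

We first check that isomorphisms respect the numerical class of the polarization.

\begin{lem}\label{lem:polarization}
There exists $c_{0}$, depending only on $(X,h)$, with the following property. Let $\nu:V\rightarrow X$ and $\nu':V'\rightarrow X$ be torsors under vector bundles with determinant $\OO_{X}(-c)$, where $c\geq c_{0}$. Then $\Psi^{*}\nu'^{*}h=\nu^{*}h$ in $H^{2}(V,\mathbb{R})$ for every isomorphism $\Psi:V\rightarrow V'$. For $X=\PP^{n}$, one can take $c_{0}=n+2$.
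\end{lem}
\begin{proof}
The ring automorphism $g=(\nu^{*})^{-1}\Psi^{*}\nu'^{*}$ of $H^{*}(X,\mathbb{R})$ preserves the lattice $\Lambda$ of divisor classes. Since $\Psi^{*}K_{V'}=K_{V}$, it fixes the class $a=h+K_{X}/c$. This settles the case of $\PP^{n}$.

In general $a$ is ample for large $c$. Then $g$ fixes $a^{n}\neq0$, so it preserves intersection numbers. Hence it preserves the quadratic form
\[
Q_{a}(x)=2\,\frac{(x\cdot a^{n-1})^{2}}{(a^{n})}-(x^{2}\cdot a^{n-2})
\]
on $\Lambda\otimes\mathbb{R}$, which is positive definite by the Hodge Index Theorem. As $c$ grows, $Q_{a}$ tends to $Q_{h}$, so we may assume that $\frac{1}{2}Q_{h}\leq Q_{a}\leq2Q_{h}$. From $g(h)-h=(K_{X}-g(K_{X}))/c$ we get $Q_{h}(g(h)-h)\leq16\,Q_{h}(K_{X})/c^{2}$. For large $c$ this is smaller than the minimum of $Q_{h}$ on $\Lambda\setminus\{0\}$, so $g(h)=h$.
\end{proof}

We assume from now on that $kd-2n\geq c_{0}$. This is automatic for $X=\PP^{n}$.

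\begin{thm}\label{thm:torelli}
For all $\alpha'\in\mathcal{A}$ and $e,e'\in\mathcal{E}$, every isomorphism of varieties $\Psi:V_{\alpha,e}\rightarrow V_{\alpha',e'}$ is affine-linear. In particular, it extends to an isomorphism between the ambient projective bundles which respects the hyperplane sub-bundles.
\end{thm}
\begin{proof}
Denote the two torsors by $\nu:V\rightarrow X$ and $\nu':V'\rightarrow X$. Let $L$ be the line bundle on $X$ such that $\Psi^{*}\nu'^{*}L\simeq\nu^{*}\OO_{X}(1)$. Then $\Psi$ lifts to an isomorphism $W_{\alpha,e}\simeq V'\times_{X}B_{L}$. By Lemma \ref{lem:polarization}, the bundles $L$ and $L^{3}\otimes\OO_{X}(-2)$ are numerically equivalent to $\OO_{X}(1)$. So they are ample and globally generated. Lemma \ref{lem:translation} and Proposition \ref{prop:bound} give
\begin{equation}\label{eq:bound}
2\deg(\Psi^{*}f)\leq w\quad\text{for every nonzero }f\in H^{0}(V',\nu'^{*}L^{w})\text{ of degree at most }1.
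\end{equation}

Apply this with $w=1$ to the sections of $L$ on $X$. Their pull-backs to $V$ have degree $0$. These sections define a finite morphism from $X$ to a projective space, and the fibers of $\nu$ are connected. So $\nu'\circ\Psi$ is constant on the fibers of $\nu$, and $\nu'\circ\Psi=\psi\circ\nu$ for a morphism $\psi:X\rightarrow X$.

Next apply \eqref{eq:bound} with $w=3$ to the sections $xy_{l}$ on $V'$, where $x\in H^{0}(X,L^{3}\otimes\OO_{X}(-2))$. Their pull-backs have degree at most $1$. We can choose $x$ nonzero at any given point, and the $y_{l}$ embed each fiber of $\nu'$ as an affine subspace of $Y$. So $\Psi$ is an affine map from each fiber of $\nu$ to a fiber of $\nu'$. These maps are injective, hence bijective because both fibers have dimension $n$. As $\Psi$ is bijective, so is $\psi$. Therefore $\psi$ is an automorphism of the smooth variety $X$, and we conclude by \ref{par:degree}.
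\end{proof}

Over the projective plane, no assumption on the second torsor is needed:

\begin{prop}\label{prop:plane}
Let $X=\PP^{2}$. Every isomorphism $\Psi$ from $V=V_{\alpha,e}$ to the total space of an affine-linear bundle $\nu':V'\rightarrow\PP^{2}$ is affine-linear.
\end{prop}
\begin{proof}
Define $L$ as above. It generates $\Pic(\PP^{2})$, so $L=\OO(\pm1)$ and \eqref{eq:bound} holds. If $L=\OO(-1)$, a section of $\OO(1)$ violates \eqref{eq:bound} with $w=-1$. So $L=\OO(1)$, and as before $\Psi$ covers a morphism $\psi$. This is an automorphism since $\psi^{*}\OO(1)=\OO(1)$. We may thus view $V'$ as a second affine-linear structure on $\nu:V\rightarrow\PP^{2}$, given by an extension $0\rightarrow G'\rightarrow E'\rightarrow\OO\rightarrow0$.

Suppose that some $y_{l}$ has degree $m\geq2$ for the second structure. It is a coordinate on the generic fiber of $\nu$, which is an affine plane over $\CC(X)$. By the Jung-van der Kulk Theorem \cite[Chapter 4]{Fre}, its leading form for the second structure is $g\ell^{m}$, where $\ell$ is a linear form and $g$ is a scalar. We can take for $\ell$ a section of $G'^{\vee}(w)$, for some $w$, which vanishes on no curve. Then $g$ is a nonzero regular section of $\OO(2-mw)$, so $w\leq1$.

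Since $H^{1}(\PP^{2},\OO(w))=0$, the form $\ell$ lifts to a section $f$ of $E'^{\vee}(w)$. By \eqref{eq:bound}, $f$ has degree $0$ for the first structure. This is absurd, as $f$ is not constant on the generic fiber. So every $y_{l}$ is affine for the second structure, and the two structures coincide.
\end{proof}

\subsection{Moduli and cylinders}

We now fix $\alpha$ and write $V_{e}=V_{\alpha,e}$. These are all torsors under the same vector bundle $G$.

\begin{proof}[Proof of the Theorem]
We will choose $T$ inside the open set $\mathcal{E}^{\circ}$ of Lemma \ref{lem:ample}. Assertions 1) and 3) then follow from Theorem \ref{thm:torelli} and Corollary \ref{cor:rigid}.

2) Let $\Gamma$ be the group of pairs consisting of an automorphism $\psi$ of $X$ and an isomorphism $G\simeq\psi^{*}G$. Such a $\psi$ preserves the ample line bundle $\det G^{\vee}$. So $\Gamma$ is an algebraic group, of dimension at most $h^{0}(T_{X})+\dim{\rm End}(G)$, and it acts on $H^{1}(X,G)$. The bundle $\varphi^{*}F_{\alpha}^{\vee}$ is the quotient of $Y^{\vee}\otimes\OO_{X}$ by $\OO_{X}(-d)^{\oplus k}$. By Kodaira vanishing, its space of sections is $Y^{\vee}$. Hence $\dim{\rm End}(G)\leq(k+n)^{2}$.

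The class of the torsor $V_{e}$ is the image of $e$ by the connecting map $\kappa:\mathcal{E}\rightarrow H^{1}(X,G)$ of \eqref{eq:G}. The kernel of $\kappa$ is the image of $Y\otimes H^{0}(\OO_{X}(2))$. By Theorem \ref{thm:torelli}, $V_{e}\simeq V_{e'}$ if and only if $\kappa(e')\in\Gamma\cdot\kappa(e)$. This is a constructible equivalence relation on $\mathcal{E}$, whose classes have dimension at most
\[
C=h^{0}(T_{X})+(k+n)^{2}+(k+n)\,h^{0}(\OO_{X}(2)).
\]
This number does not depend on $d$, whereas $\dim\mathcal{E}=k\,h^{0}(\OO_{X}(d+2))$ tends to infinity with $d$. Choose $d$ so that $\dim\mathcal{E}\geq M+C$. Then for each $e$, a general affine subspace of dimension $M$ through $e$ meets the class of $e$ in a finite set. By constructibility, a general affine subspace of dimension $M$ has a dense open subset $T\subset\mathcal{E}^{\circ}$ which meets every class in a finite set.

4) Makar-Limanov's theorem \cite[Proposition 9.23]{Fre} says that if an affine variety $V$ has no non trivial $\Ga$-action, then $\OO(V)$ is the subalgebra of $\OO(V\times\Af^{1})$ fixed by all $\Ga$-actions. Together with 3), this gives the first claim.

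The second claim is an instance of Danielewski's fiber product trick \cite{Dan}. For $e,e'\in\mathcal{E}^{\circ}$, the variety $V_{e}\times_{X}V_{e'}$ is a torsor under the pull-back of $G$ over each of its two affine factors. Both torsors are trivial, so $V_{e}\times_{X}G\simeq V_{e'}\times_{X}G$ over $X$. Let $R$ be the kernel of a surjection $\OO_{X}^{\oplus(n+1)}\rightarrow\OO_{X}(2)$, and put $G^{\perp}=\OO_{X}(d+2)^{\oplus k}\oplus R^{\oplus(k+n)}$. Exact sequences of vector bundles split on affine varieties. So by \eqref{eq:G}, the pull-backs of $G\oplus G^{\perp}$ to $V_{e}$ and to $V_{e'}$ are trivial, of rank $(n+1)(k+n)=N$. Taking fiber products with $G^{\perp}$ over $X$ gives $V_{e}\times\Af^{N}\simeq V_{e'}\times\Af^{N}$.
\end{proof}

\begin{proof}[Proof of the Corollary]
The case of $\PP^{1}$ is the Danilov-Gizatullin Theorem, and the case $n\geq2$ follows from the Theorem. Let $X$ be a curve of positive genus, and let $G$ be a line bundle of degree at most $-3$ on it. For a non split extension $E$ of $\OO_{X}$ by $G$, every quotient bundle of $E^{\vee}$ has positive degree. So $E^{\vee}$ is ample \cite{Har}, that is, $\PP(G)$ is ample in $\PP(E)$.

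Every morphism $\Af^{1}\rightarrow X$ is constant and every automorphism of $\Af^{1}$ is affine. So all isomorphisms between $G$-torsors are affine-linear. Their isomorphy types thus correspond to the orbits in $H^{1}(X,G)$ of the group $\Gamma$ defined as above. Since $\dim\Gamma\leq2<h^{1}(X,G)$, there are infinitely many nonzero orbits.
\end{proof}

\begin{example}
The smallest instance of the construction is $X=\PP^{2}$, $k=7$ and $d=5$. Here $G$ is the kernel of a surjection $\OO(2)^{\oplus9}\rightarrow\OO(7)^{\oplus7}$, and $\dim\mathcal{E}=252$, while $C=8+81+54=143$. We obtain a family of affine fourfolds with at least $109$ moduli. They are all torsors under the same vector bundle of rank $2$ on $\PP^{2}$, and their $\Af^{27}$-cylinders are all isomorphic. Each of them is the union of three open subsets isomorphic to $\Af^{4}$, namely the preimages of the standard charts of $\PP^{2}$. Yet none of them has a non trivial $\Ga$-action. By Proposition \ref{prop:plane}, each one is the complement of a hyperplane sub-bundle over $\PP^{2}$ in exactly one way.
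\end{example}

\end{document}
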